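\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Intervals and maximal chains of graph matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matchbox manifold, space of pointed trees, leaf closures, theory of levels, quasi-Polish space}

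\begin{abstract}
The leaf closures in the Kenyon--Ghys foliated space, known as graph matchbox manifolds, are ordered by inclusion. Lukina proved that this order has infinite increasing chains with proper closure, and that every proper element lies below a larger proper one. For every proper element we classify the intervals and the maximal chains which begin at it. The half-open intervals are exactly the quasi-Polish spaces with a greatest element, and the maximal chains are exactly the compact sets of reals with non-isolated maximum. The only exceptions are the minimal sets of finite type, for which we find the one additional restriction. We also characterize the spaces which occur as the full hierarchy of a closed saturated set, and answer two questions of Lukina about levels.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{matchbox manifold} is a compact connected foliated space with totally disconnected transversals. A construction of Kenyon and Ghys \cite{Ghys}, developed further by Blanc \cite{Blanc}, produces such spaces from trees. Fix $n\geq 2$, and let $X_n$ be the Cantor set of infinite subtrees of the Cayley graph of the free group $F_n$ which contain the identity. Changes of root generate a pseudogroup on $X_n$, and this is the holonomy pseudogroup of a compact space $\fM_n$ foliated by surfaces.

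The closure of a leaf of $\fM_n$ is called a \emph{graph matchbox manifold}. We write $\cS_n$ for the set of all of them, ordered by inclusion. Lukina \cite{L1} showed that $\fM_n$ itself has a dense leaf, and her main theorem concerns the elements below it.

\begin{thm}\cite[Theorem 1.5]{L1}\label{thm-lukina}
Some strictly increasing infinite sequence in $\cS_n$ has a union which is not dense in $\fM_n$. For each $\cM\in\cS_n$ other than $\fM_n$ there is $\cN\in\cS_n$ with $\cM\subsetneq\cN\subsetneq\fM_n$.
\end{thm}

In this paper we replace both existence statements by classifications.

\subsection{Intervals and chains}
The answers are topological. For a closed saturated set $\cN\subseteq\fM_n$, let $\cS(\cN)$ be the set of graph matchbox manifolds contained in $\cN$. The sets $\cS(\cN)$ are the closed sets of a topology, with which $\cS_n$ is the usual space of leaf classes.

Compact spaces are not assumed to be Hausdorff. We order any $T_0$-space by setting $x\leq y$ if $x$ lies in the closure $\dn y$ of $\{y\}$. Open sets are then upward closed, and homeomorphisms are order isomorphisms. On $\cS_n$ this order is inclusion. A $T_0$-space is \emph{sober} if each non-empty irreducible closed set has the form $\dn y$.

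Give the power set $\cP(\mN)$ the topology generated by the sets $\{y \mid s\subseteq y\}$ with $s$ finite. A space is \emph{quasi-Polish} \cite{dB} if it is homeomorphic to a subspace
\begin{equation}\label{eq-qp}
\{y\in\cP(\mN)\mid \text{for all } i\in\mN,\ y\in A_i \text{ implies } y\in B_i\},
\end{equation}
where the sets $A_i,B_i$ are open. This class is closed under passing to $G_\delta$-subsets. It contains all Polish spaces, and all second countable locally compact sober spaces \cite[Theorem 44]{dB}.

We say that $\cM$ is \emph{of finite type} if there is $j$ such that an infinite tree belongs to $\cM$ whenever all its balls of radius $j$ occur in trees of $\cM$. Compact leaves are minimal and of finite type. For $\cM,\cN\in\cS_n$ put
$$(\cM,\cN]=\{\cM'\in\cS_n\mid \cM\subsetneq\cM'\subseteq\cN\}.$$
Our main theorem lists all possibilities for this interval.

\begin{thm}\label{thm-intervals}
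Let $\cM\neq\fM_n$ be a graph matchbox manifold and $Y$ a topological space. There is a graph matchbox manifold $\cN$ such that $\cM\subsetneq\cN\subsetneq\fM_n$ and $(\cM,\cN]$ is homeomorphic to $Y$ if and only if the following two conditions hold.
\begin{enumerate}
\item $Y$ is quasi-Polish and has a greatest element.
\item If $\cM$ is minimal and of finite type, then $Y$ is compact.
\end{enumerate}
In that case $\cN$ can be chosen to meet any given non-empty open subset of $\fM_n$.
\end{thm}

For example, $Y$ may be a point, so every proper element has an immediate successor. It may also be $\cP(\mN)$. Since $\cS_n$ is second countable, it embeds in $\cP(\mN)$, so the whole ordered set $\cS_n$ embeds between any proper element and a suitable larger proper one.

By Theorem \ref{thm-lukina}, $\fM_n$ has no immediate predecessor in a maximal chain. The next theorem determines these chains completely.

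\begin{thm}\label{thm-chains}
Let $\cM\ne\fM_n$ be a graph matchbox manifold. A linear order is isomorphic to a maximal chain of $\{\cN\in\cS_n\mid\cN\supseteq\cM\}$ if and only if it is isomorphic to a compact set $K\subset\mR$ such that
\begin{enumerate}
\item $\max K$ is not isolated in $K$;
\item if $\cM$ is minimal and of finite type, then $\min K$ is isolated in $K$.
\end{enumerate}
The maximal chains of $\cS_n$ are, up to isomorphism, exactly the compact sets of reals with non-isolated maximum.
\end{thm}

\subsection{Full hierarchies and levels}
An interval ignores the leaf closures which do not contain $\cM$. When all leaf closures are counted, a further obstruction appears, which comes from the connectedness of leaves.

\begin{defn}\label{defn-adm}
A non-empty space $W$ is \emph{admissible} if it is compact and sober, has a countable base of compact open sets, and satisfies
\begin{enumerate}
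\item[(C)] if $U,V$ are compact open sets with $U\cup V=W$, then $U\cap V$ is compact.
\end{enumerate}
\end{defn}

Non-empty finite $T_0$-spaces and the Cantor set are admissible. A convergent sequence with a doubled limit point satisfies every requirement except (C).

\begin{thm}\label{thm-full}
\begin{enumerate}
\item A space is homeomorphic to $\cS(\cN)$ for some non-empty closed saturated set $\cN\subseteq\fM_n$ if and only if it is admissible.
\item Let $\cM\subsetneq\fM_n$ be closed and saturated, possibly empty, and let $W$ be admissible. There is a closed saturated set $\cN$ with $\cM\subsetneq\cN\subsetneq\fM_n$ such that $\cS(\cN)\setminus\cS(\cM)$ is homeomorphic to $W$, and the closure of every leaf of $\cN\setminus\cM$ contains $\cM$.
\end{enumerate}
In both parts, $\cN$ is a graph matchbox manifold exactly when the given space has a greatest element.
\end{thm}

Levels were introduced for codimension one foliations by Cantwell and Conlon \cite{CC}, and adapted to $\fM_n$ in \cite[Definition 1.6]{L1}. Minimal sets are at level $0$. A leaf closure is at level $k\geq1$ if its non-dense leaves have a non-dense union and the largest level of their closures is $k-1$. All other leaf closures are at infinite level. The following answers both parts of \cite[Problem 1.14]{L1}.

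\begin{cor}\label{cor-levels}
There is a graph matchbox manifold at infinite level whose non-empty proper closed saturated subsets form a single chain $\cN_0\subsetneq\cN_1\subsetneq\cdots$, with $\cN_k$ at level $k$.
\end{cor}

\subsection{Earlier work and methods}
Lukina's later paper \cite{L2} studies the dimensions of leaf closures in $\fM_n$, and Lozano Rojo and Lukina \cite{LL} embed Bernoulli shifts into spaces of pointed trees. Realization results are known in neighbouring settings. Bonatti, Hattab and Salhi \cite{BHS} realize every second countable $T_0$-space as a space of orbit classes, with no compactness requirement on the phase space. Salo and T\"orm\"a \cite{ST} embed all finite orders among the orbit closures of countable two-dimensional subshifts of finite type, and Salo \cite{Salo} constructs subshifts with a single non-empty proper subsystem. Theorem \ref{thm-full}.(1) resembles the Bratteli--Elliott description of the spectra of AF algebras \cite{BE}, in which (C) does not appear. Theorem \ref{thm-chains} has the same form as results of Kurili\'c and Kuzeljevi\'c \cite{KK} on copies of ultrahomogeneous orders.

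Our main tool is \emph{grafting}. Like Lukina's fusion, it attaches parts of given trees to a supporting tree, but it also identifies every orbit closure of the result. Non-compact intervals need a second construction, \emph{tapering}, which approximates $\cM$ without creating any limit strictly larger than $\cM$.

\subsection{An open problem}
Our theorems do not determine $\cS_n$ itself up to isomorphism.

\begin{prob}
Are the ordered sets $\cS_n$, $n\geq2$, all isomorphic?
\end{prob}

\subsection{Organization of the paper}
Section \ref{sec-trees} fixes notation and proves the necessary conditions in Theorems \ref{thm-intervals} and \ref{thm-full}. Section \ref{sec-graft} develops grafting. Theorems \ref{thm-intervals} and \ref{thm-chains} are proved in Section \ref{sec-intervals}, and Theorem \ref{thm-full} and Corollary \ref{cor-levels} in Section \ref{sec-levels}.

\section{The space of pointed trees}\label{sec-trees}

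\subsection{Preliminaries and notation}
Let $\cF_n$ be the Cayley graph of $F_n$, with oriented labelled edges and path metric $d$, and let $a,b$ be two of the generators. Put $|v|=d(e,v)$. We identify a subtree $T$ with its vertex set, and write $D_T(v,r)$ for its closed balls. Two trees in $X_n$ are close if they have the same large ball about $e$.

For $v\in T$ put $T\cdot v=v^{-1}T$. These trees form the \emph{orbit} of $T$, whose closure we denote by $[T]$. The line $\Lambda=\{a^m\mid m\in\mZ\}$ is a one-point orbit.

A \emph{pattern} of radius $r$ is a ball $\beta=D_S(e,r)$ with $S\in X_n$. It \emph{occurs} in $T$ at $v$ if $D_T(v,r)=v\beta$. A tree belongs to a closed invariant set $M$ exactly when all its balls about $e$ occur in $M$, that is, in trees of $M$. Let $M^{(j)}\subseteq X_n$ consist of the trees all of whose balls of radius $j$ occur in $M$. Finite type means that $M=M^{(j)}$ for some $j$.

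An \emph{arrow} of $T$ is an ordered pair $(u,v)$ of adjacent vertices. Its \emph{branch} is the component of $v$ in $T\setminus\{u\}$. The \emph{depth} of the branch is the supremum of the distances from $u$ to its vertices.

As $X_n$ is a complete transversal, the closed saturated subsets of $\fM_n$ correspond to the closed invariant subsets of $X_n$, and leaf closures correspond to orbit closures \cite[Section 2]{L1}. From now on we work in $X_n$, writing $M,N$ for $\cM,\cN$. We use that $X_n\in\cS_n$ \cite[Theorem 1.4]{L1}.

\subsection{Necessary conditions}

\begin{lemma}\label{lem-adm}
If $N\subseteq X_n$ is non-empty, closed and invariant, then $\cS(N)$ is admissible.
\end{lemma}

\begin{proof}
The map $c\colon N\to\cS(N)$, $c(T)=[T]$, is a continuous surjection. It is open, because the trees whose orbits miss an open set form a closed invariant set. So $\cS(N)$ is compact, and the images of clopen sets form a countable base of compact open sets. If $\cS(N')$ is irreducible, then any two non-empty open subsets of $N'$ meet a common orbit, and $N'$ has a dense orbit by Baire's theorem. Thus $\cS(N)$ is sober.

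Let $U,V$ be as in (C). Write $U=c(A_1)$ and $V=c(A_2)$ with $A_i$ clopen in $N$, and let $N_i$ consist of the trees of $N$ whose orbits miss $A_i$. Then $N_1\cap N_2=\emptyset$. Choose disjoint clopen sets $B_i\supseteq N_i$ with $B_i\cap A_i=\emptyset$. Let $A$ be the clopen set of those $T\in N$ for which $\{T\cdot v\mid v\in D_T(e,1)\}$ is contained in neither $B_1$ nor $B_2$. Since trees are connected, an orbit misses $A$ exactly when it lies in $B_1$ or in $B_2$, that is, in $N_1$ or in $N_2$. Hence $U\cap V=c(A)$ is compact.
\end{proof}

\begin{lemma}\label{lem-nec}
Let $M\subsetneq N$ be elements of $\cS_n$. Then $(M,N]$ is quasi-Polish. It is compact if $M$ is minimal and of finite type.
\end{lemma}

\begin{proof}
The space $\cS(N)$ is quasi-Polish by Lemma \ref{lem-adm} and \cite[Theorem 44]{dB}. Its subset $(M,N]$ is defined by the open condition $M'\not\subseteq M$, and by the countably many open conditions that a given pattern of $M$ occurs in $M'$. So it is quasi-Polish.

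Let $M=M^{(j)}$ be minimal. Call a vertex \emph{bad} if its ball of radius $j$ does not occur in $M$. Let $K$ be the closed set of those $S\in N$ in which $e$ is bad and, for every $k$, some vertex of length $k$ has distance $k$ from the set of bad vertices. If $S\in K$, then $S\notin M$, while $[S]$ meets $M$ and so contains it. Thus $c(K)\subseteq(M,N]$.

Conversely, let $[S]\in(M,N]$. Then $S$ has bad vertices, and it has vertices $v_k$ at distance at least $k$ from all of them. If $u_k$ is a bad vertex nearest to $v_k$, then every accumulation point of $S\cdot u_k$ lies in $K\cap[S]$. So every element of $(M,N]$ lies above an element of the compact set $c(K)$. As open sets are upward closed, $(M,N]$ is compact.
\end{proof}

\section{Grafting}\label{sec-graft}

We first describe an admissible space as the space of orbit closures of a group generated by smaller and smaller homeomorphisms. We then write this action into trees.

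\subsection{Presentations of admissible spaces}
A \emph{presentation} of $W$ is a continuous open surjection onto $W$ from a compact metrizable totally disconnected space.

\begin{lemma}\label{lem-pres}
Every admissible space $W$ has a presentation.
\end{lemma}

\begin{proof}
Let $\cK$ be the countable family of non-empty compact open sets. We build a finitely branching rooted tree with a label $V_\nu\in\cK$ at each node $\nu$. The root has label $W$, and each label will be the union of the labels of its children. Each new generation is added by one of two operations.
\begin{enumerate}[(a)]
\item Given $U,U'\in\cK$, give each terminal node whose label lies in $U\cup U'$ finitely many children, each with a label contained in $U$ or in $U'$. Give every other terminal node one child, with the same label.
\item Given an existing node $\nu$ and $U\in\cK$ with $U\subseteq V_\nu$, write $U$ as a union of compact open sets $U_\mu\subseteq V_\mu$, where $\mu$ runs over the terminal nodes descending from $\nu$. Give every terminal node a child with the same label, and give $\mu$ a second child labelled $U_\mu$ if $U_\mu\neq\emptyset$.
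\end{enumerate}
Arrange that each operation (a) is performed infinitely often, and each operation (b) at least once. Let $L$ be the space of infinite paths from the root.

For $\ell\in L$, the open sets containing a label along $\ell$ form a filter. By (a) and the compactness of labels, a union of open sets belongs to this filter only if one of them does. Since $W$ is sober, it is the filter of open neighbourhoods of a unique point $q(\ell)$. The labels along $\ell$ form a neighbourhood base at $q(\ell)$, and $q$ sends the paths through $\nu$ into $V_\nu$. So $q$ is continuous.

Let $w\in V_\nu$ and let $O$ be a neighbourhood of $w$. By (b), some descendant $\mu$ of $\nu$ has $w\in V_\mu\subseteq O$. Repeating this along a neighbourhood base at $w$ gives a path through $\nu$ with image $w$. Hence $q$ is open and surjective.
\end{proof}

Let $C=(\mZ/2\mZ)^{\mZ}$. The first step of the next proof is Vaught's back-and-forth argument for countable Boolean algebras, see \cite{Dob}.

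\begin{lemma}\label{lem-null}
Let $P\to W$ be a presentation of an admissible space, let $Q=P\times C$, and let $q\colon Q\to P\to W$ be the composite. There are homeomorphisms $g_1,g_2,\ldots$ of $Q$ with $q\circ g_k=q$, converging uniformly to the identity, such that the orbit of each $x\in Q$ under the group they generate is dense in $q^{-1}(\dn q(x))$.
\end{lemma}

\begin{proof}
Let $G$ be the group of all homeomorphisms $g$ of $Q$ with $q\circ g=q$.

\emph{Step 1. If $B$ is clopen and $q(x)\in q(B)$, then $Gx$ meets $B$.}

For clopen sets write $A\approx B$ if $q(A)=q(B)$. Using distant coordinates of $C$, we can divide any clopen set into any finite number of clopen sets equivalent to it.

Suppose that $A\approx B$ and $A=A_1\sqcup\dots\sqcup A_m$. The open sets $B\cap q^{-1}(q(A_i))$ cover $B$ and have the compact images $q(A_i)$. So they contain clopen sets $B_i'\approx A_i$ which cover $B$. Divide each atom of the Boolean algebra generated by the $B_i'$ in $B$ into parts equivalent to it, one for each $B_i'$ containing it. This gives a partition $B=B_1\sqcup\dots\sqcup B_m$ with $B_i\approx A_i$.

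Applying this alternately to $A$ and $B$, we obtain matched refining partitions with mesh tending to zero, and hence a homeomorphism $h\colon A\to B$. For each $y\in A$ the points $q(y)$ and $q(h(y))$ have a common neighbourhood base, so they are equal.

Now let $q(x)\in q(B)$ and $x\notin B$. Choose a clopen set $A\ni x$, disjoint from $B$, with $q(A)\subseteq q(B)$. As $A\sqcup B\approx B$, some clopen $B_1\subseteq B$ is equivalent to $A$. The involution exchanging $A$ and $B_1$ by a homeomorphism as above belongs to $G$, and moves $x$ into $B$.

\emph{Step 2. Choice of generators.}

Take clopen partitions $\cP_0=\{Q\},\cP_1,\ldots$ with mesh tending to zero. Let $G_k\subseteq G$ be the subgroup preserving each member of $\cP_k$. Two distinct points $y$ and $gy$, $g\in G$, in one member of $\cP_k$ lie in one $G_k$-orbit: exchange small neighbourhoods of them by $g$ and $g^{-1}$.

List as $(A_k,B_k)$, $k\geq1$, the pairs of clopen sets with $q(A_k)\subseteq q(B_k)$. Starting from $\Sigma_0=\emptyset$, we obtain $\Sigma_k$ by adding finitely many elements of $G_{k-1}$ to $\Sigma_{k-1}$, so that
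\begin{enumerate}[(i)]
\item $\Gamma_k=\langle\Sigma_k,G_k\rangle$ has the same orbits as $G$;
\item every $\langle\Sigma_k\rangle$-orbit which meets $A_k$ meets $B_k$.
\end{enumerate}
Property (i) holds for $k=0$. Assume it for $k-1$. By Step 1, each point of $A_k$ is moved into $B_k$ by an element of $\Gamma_{k-1}$. By compactness, finitely many elements of $G_{k-1}$ suffice for (ii).

To obtain (i), let $A$ be a union of members of $\cP_k$. For $g\in\Sigma_{k-1}^{\pm1}\cup G_{k-1}$ put $A^g=A\setminus g^{-1}A$. By Step 1, a $G$-orbit lying over a point of $q(A)\cap q(Q\setminus A)$ meets both $A$ and its complement. It is a $\Gamma_{k-1}$-orbit, so it meets some $A^g$. Thus the open sets $q(A^g)$ cover $q(A)\cap q(Q\setminus A)$, which is compact by (C). For each of the finitely many sets $A$ choose a finite subcover, and add to $\Sigma_k$ the elements of $G_{k-1}$ used in it.

For $x\in Q$ we have $\Gamma_kx=Gx\cap A$, where $A$ is the union of the members of $\cP_k$ meeting $\Gamma_kx$. If $\Gamma_kx\neq Gx$, then $q(x)\in q(A)\cap q(Q\setminus A)$, so $q(x)\in q(A^g)$ for some chosen $g\in\Gamma_k$. By Step 1 there is $y\in Gx\cap A^g$. Then $y\in\Gamma_kx$ and $gy\notin A$, a contradiction. This proves (i).

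List $\bigcup_k\Sigma_k$ as $g_1,g_2,\ldots$, continuing with the identity if this set is finite. The sequence converges uniformly to the identity. If a clopen set $B$ meets $q^{-1}(\dn q(x))$, then $q(x)\in q(B)$, so $x\in A_k$ and $B=B_k$ for some $k$. Now (ii) gives the density.
\end{proof}

\subsection{The grafting construction}
A \emph{piece} is a finite or infinite subtree $E\ni e$ of $\cF_n$, together with a set of vertices of valence one, called its \emph{ports}. Two pieces are close if they have the same large ball about $e$, with the same ports. The space of pieces is compact, metrizable and totally disconnected.

\begin{defn}
Let $q\colon L\to W$ be a presentation. A \emph{kit} over $q$ is a closed set $P$ of pairs $(\ell,E)$, where $\ell\in L$ and $E$ is a piece with a port at $e$, such that
\begin{enumerate}
\item if $(\ell,E)\in P$ and $v$ is a port of $E$, then $(\ell,E\cdot v)\in P$;
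\item the projection $P\to L$ is open and surjective.
\end{enumerate}
For closed $F\subseteq W$, let $Z(F)$ be the set of pieces without ports in the closure of
$$\{E\cdot v\mid(\ell,E)\in P,\ q(\ell)\in F,\ v\in E\}.$$
\end{defn}

A limit without ports is necessarily infinite, so $Z(F)$ is a closed invariant subset of $X_n$, possibly empty.

\begin{prop}\label{prop-graft}
Let $W$ be admissible, let $P$ be a kit over a presentation of $W$, and suppose that $Z=Z(W)\neq X_n$. Let $O\subseteq X_n$ be non-empty and open. There are a closed invariant set $N$ with $Z\subsetneq N\subsetneq X_n$ and a homeomorphism
$$W\to\cS(N)\setminus\cS(Z),\qquad w\mapsto N_w,$$
such that $N_w\cap Z=Z(\dn w)$ and $N_w\cap O\neq\emptyset$ for all $w\in W$.
\end{prop}

We join trees by \emph{wires}. A wire of length $m\geq4$, from a vertex of valence one in one tree to such a vertex in another, is a new path spelling $b^{\pm1}a^{m-2}b^{\pm1}$. Each sign is $+$, unless that edge would fold onto the edge already present. A tree assembled in this way embeds uniquely in $\cF_n$ once a root is chosen.

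\begin{proof}
\emph{Step 1. Addresses.} Apply Lemma \ref{lem-null} to the presentation $P\to L\to W$, and fix an embedding $\iota\colon Q\to C$. Define homeomorphisms of $\Omega=Q\times C$ as follows. The map $f_1$ shifts the second coordinate $t$, the map $f_2$ changes the digit $t_0$, and $f_3(x,t)=(x,t+\iota(x))$. Finally, $f_4(x,t)=(g_kx,t)$ if $k$ is the least positive integer with $t_k=1$, and $f_4(x,t)=(x,t)$ if there is no such integer. The map $f_4$ is continuous because $g_k$ tends uniformly to the identity.

Write $q$ also for the induced map $\Omega\to W$, and put $\Omega_F=q^{-1}(F)$. The group generated by $f_1,f_2$ makes all finite changes in $t$. So a closed set invariant under $\langle f_1,\ldots,f_4\rangle$ has the form $K\times C$, where $K$ is invariant under all $g_k^{\pm1}$. By Lemma \ref{lem-null},
\begin{equation}\label{eq-dense}
\text{the $\langle f_1,\ldots,f_4\rangle$-orbit of $\omega\in\Omega$ is dense in }\Omega_{\dn q(\omega)}.
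\end{equation}
One of the coordinates of $\omega\in\Omega$ is a piece $E(\omega)$. For a port $v$ of this piece, let $\omega\cdot v\in\Omega$ be obtained by replacing $E(\omega)$ with $E(\omega)\cdot v$.

\emph{Step 2. The hub.} Some tree in $O$ has a dense orbit, and this tree is not in $Z$. So there is a pattern $\beta$, of radius $r\geq1$, which does not occur in $Z$, and such that all trees with $\beta$ at $e$ lie in $O$. By compactness there is $R\geq r$ such that, in the pieces of the kit, $\beta$ occurs only within distance $R$ of a port.

Let $p$ be the number of vertices of $\beta$, and put $\rho=R+p+1$. The \emph{hub} $H$ consists of $\beta$ and all reduced words of length at most $\rho$ which begin with a vertex of $\beta$ of length $r$. It is a pattern of radius $\rho$, with \emph{centre} $e$. It has fewer than $p$ vertices of valence two. Choose nine vertices of length $\rho$ in $H$, and call them the \emph{sockets} $0,1^\pm,\ldots,4^\pm$.

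\emph{Step 3. Assembly.} For $\omega\in\Omega$ we build $\Phi(\omega)\in X_n$ from wires, copies of pieces, and copies of the hub. Each hub is assigned an \emph{address} in $\Omega$. Begin with a hub centred at $e$ with address $\omega$. Then add new copies, never closing a cycle, so that every hub, with address $\omega'=(x,t)$ say, obeys these rules.
\begin{enumerate}[(a)]
\item For $1\leq i\leq4$, a wire of length $2\rho+t_0$ runs from its socket $i^+$ to the socket $i^-$ of a hub with address $f_i\omega'$. Its own socket $i^-$ receives the corresponding wire from a hub with address $f_i^{-1}\omega'$.
\item A wire of length $2\rho$ runs from its socket $0$ to the port $e$ of a copy of $E(\omega')$. Each other port $v$ of this copy receives such a wire from the socket $0$ of a hub with address $\omega'\cdot v$.
\end{enumerate}
The rules are consistent, since $E(\omega'\cdot v)=E(\omega')\cdot v$. If $v$ is the centre of a hub with address $\omega'$, then
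\begin{equation}\label{eq-reroot}
\Phi(\omega)\cdot v=\Phi(\omega')\quad\text{and}\quad q(\omega')=q(\omega).
\end{equation}
A ball of given radius about $e$ depends on finitely many locally constant functions of $\omega$, so $\Phi$ is continuous.

\emph{Step 4. The pattern $H$ occurs in $\Phi(\omega)$ exactly at the centres of hubs, and $\Phi$ is injective.} Clearly $H$ occurs at each centre. Suppose that it occurs at $v$. If $v$ were within distance $R$ of a wire, there would be $p$ vertices of valence two within distance $R+p<\rho$ of $v$, which is impossible. So $v$ is farther than $R$ from every wire. Since $\beta$ occurs at $v$, the choice of $R$ shows that $v$ is not in a piece.

Thus $v$ lies in a hub, which we may assume to be centred at $e$. Let $V$ be the non-empty finite set of vertices of valence $2n$ in $H$. The vertices of $vV$ have valence $2n$ in $\Phi(\omega)$ and length less than $2\rho$. Outside this hub all vertices of such length lie on wires, so $vV\subseteq V$. Hence $v$ has finite order, and $v=e$.

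We can therefore follow the wires in (a) and read their lengths from the tree alone. So $\Phi(\omega)$ determines the digit $t_0$ of $f\omega$ for every word $f$ in the $f_i^{\pm1}$. If $\omega=(x,t)$, the words $f_1^m$ and $f_1^mf_3$, $m\in\mZ$, recover $t$ and $t+\iota(x)$, and hence $\omega$.

\emph{Step 5. Orbit closures.} For closed $F\subseteq W$, let $N'(F)$ be the union of the orbits of the trees in $\Phi(\Omega_F)$, and let $N(F)$ be its closure. We claim that
\begin{equation}\label{eq-closure}
N(F)=N'(F)\cup Z(F),\qquad N'(F)\cap Z=\emptyset.
\end{equation}
Consider a convergent sequence $\Phi(\omega_m)\cdot v_m$ with $\omega_m\in\Omega_F$. If a subsequence of the $v_m$ stays at bounded distance from the hubs, the limit lies in $N'(F)$, by \eqref{eq-reroot} and the compactness of $\Phi(\Omega_F)$. Otherwise the $v_m$ lie in pieces, farther and farther from the ports, and the limit lies in $Z(F)$. Every tree of $Z(F)$ arises in this way. Finally, $\beta$ occurs in each tree of $N'(F)$ and in no tree of $Z$. This proves \eqref{eq-closure}.

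Put $N=N(W)$ and $N_w=N(\dn w)$. Then $N_w\cap Z=Z(\dn w)$, and $N_w$ meets $O$. By \eqref{eq-dense} and \eqref{eq-reroot}, $[\Phi(\omega)]=N_{q(\omega)}$. Hence $w\mapsto N_w$ maps $W$ onto $\cS(N)\setminus\cS(Z)$. It is continuous, because $\Phi$ is continuous and $q$ is an open surjection.

If $N_{q(\omega)}\subseteq N(F)$, then $\Phi(\omega)=\Phi(\omega')\cdot v$ for some $\omega'\in\Omega_F$. By Step 4, $v$ is the centre of a hub with address $\omega$, so $q(\omega)\in F$. Thus $N_w\subseteq N(F)$ if and only if $w\in F$. It follows that $w\mapsto N_w$ is injective and closed, so it is a homeomorphism.

Wherever $H$ occurs in a tree of $N$, its sockets have valence two. Therefore $N\neq X_n$.
\end{proof}

\section{Intervals and chains of graph matchbox manifolds}\label{sec-intervals}

Throughout this section $M=[T]\neq X_n$.

\subsection{Tapering}
A \emph{tail} of a tree is a branch of the form $\{va^m\mid m\geq0\}$.

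\begin{prop}\label{prop-taper}
Suppose that $M$ is not both minimal and of finite type. Then there are trees $E_k\in X_n$, $k\geq1$, each with a tail, such that
\begin{enumerate}
\item $E_k$ converges to $T$;
\item $M\not\subseteq[E_k]$ for each $k$;
\item if $S$ is a limit of trees $E_k\cdot x_k$, with $k\to\infty$ along a subsequence, then $S\in M$ or $M\not\subseteq[S]$.
\end{enumerate}
\end{prop}

Call a ball in a tree a \emph{defect} if it does not occur in $M$. If $D_S(x,r)$ is a defect and $R\geq r+d(x,y)$, then $D_S(y,R)$ is a defect. In proving (3) we may pass to subsequences and move $x_k$ by a bounded distance.

\begin{proof}[Proof of Proposition \ref{prop-taper} when $M$ is not minimal]
Choose $r$ so large that $\alpha=D_T(e,r)$ is absent from some tree of $M$, and also from $\Lambda$. Let $I\ni e$ be the set of vertices of $T$ at which $\alpha$ occurs. Then $d(\cdot,I)$ is unbounded on $T$. Let $T_k$ be the component of $e$ in $\{v\in T\mid d(v,I)\leq k\}$. An \emph{exit} is a vertex of $T_k$ adjacent to $T\setminus T_k$. Exits exist, and they have distance exactly $k$ from $I$.

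Fix a pattern $\beta$ which does not occur in $M$. Add to $T_k$ each edge of $T$ leaving it, and join the outer end of this edge by a wire of length $4$ to a vertex of maximal length in a new copy of $\beta$. Attach a tail, through a $b$-edge, to the midpoint of one of these wires. The resulting tree $E_k$ agrees with $T$ on the ball of radius $k$, which gives (1).

There is a constant $h$, independent of $k$, such that every exit is the centre of a defect of radius $h$, and such that the first vertex of the tail, and each added vertex off the tail, is within $h$ of an exit.

Suppose that $D_T(e,R)$ occurs in $E_k$ at $x$, where $R\geq r+2h$. Then no exit is within $R-h$ of $x$. Also $x$ is not on the tail, for its ball of radius $r$ would then occur in $\Lambda$. Therefore
\begin{equation}\label{eq-inside}
x\in I\quad\text{and}\quad D_{E_k}(x,R-h)=D_T(x,R-h)\subseteq T_k.
\end{equation}

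If $T\in[E_k]$, then \eqref{eq-inside} shows that arbitrarily large balls of $T$ about $e$ are translates of balls of $T$ contained in $T_k$. So every vertex of $T$ is within $k$ of an occurrence of $\alpha$, which is false. This proves (2).

For (3), if the distance from $x_k$ to the exits tends to infinity, then $S\in M$ or $S=\Lambda$. Otherwise we may assume that $x_k$ is an exit. If $T\in[S]$, then $D_T(e,r+2h)$ occurs in $S$. For large $k$ it then occurs in $E_k$ at bounded distance from $x_k$. By \eqref{eq-inside} this contradicts $d(x_k,I)=k$.
\end{proof}

For the rest of this subsection, let $M$ be minimal and not of finite type. Then $\Lambda\notin M$. By minimality, each pattern of $M$ occurs within a bounded distance of every vertex of every tree of $M$. The same is therefore true for the trees of $M^{(j')}$, once $j'$ is large in terms of the pattern.

Fix $j\geq1$. The \emph{$j$-type} of an arrow $(u,v)$ in $S$ is the pair $(u^{-1}D_S(u,j),u^{-1}v)$. Suppose that arrows in $S,S'\in M^{(j)}$ have the same $j$-type, and that the second has an infinite branch. Replacing the first branch by a translate of the second is called \emph{splicing}. Every vertex of the new tree keeps the ball of radius $j$ which it had in $S$ or $S'$, so the new tree belongs to $M^{(j)}$.

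A $j$-type is \emph{unsafe} if, in some tree of $M^{(j)}$, an arrow of this type has an infinite branch containing a defect. We call that branch a \emph{witness}. All other $j$-types, and the arrows having them, are \emph{safe}.

\begin{lemma}\label{lem-safe}
In a tree of $M$, every arrow of safe $j$-type has a finite branch.
\end{lemma}

\begin{proof}
Suppose that a safe arrow $(u,v)$ in a tree of $M$ has an infinite branch. Every arrow in this branch which points away from $u$ is safe, since splicing in a witness there would produce a witness for $(u,v)$. So each vertex of the branch is the head of a safe arrow. All patterns of $M$ of radius $j+1$ occur in the branch. Hence every vertex of every tree in $M^{(j+1)}$ is the head of a safe arrow.

Take $j'>j$ large and $S\in M^{(j')}\setminus M$, and let $D_S(e,r)$ be a defect. We claim that $S$ has safe arrows pointing towards $e$ arbitrarily far from $e$. If some edge in a tree of $M$ is safe in both directions, such edges occur within a bounded distance of every vertex of $S$, and the claim follows. Otherwise $S$ has no such edge. Then following safe arrows backwards from $e$ never retraces an edge, and the claim again follows.

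Suppose first that the finite branches in trees of $M$ have depth at most $m$. The same holds in $S$ if $j'\geq m+2$, because a deeper finite branch contains one of depth $m+1$. So a sufficiently distant safe arrow pointing towards $e$ has an infinite branch containing $D_S(e,r)$. This is a contradiction.

Suppose now that their depths are unbounded. By compactness, some $j$-type belongs both to a finite and to an infinite branch in trees of $M$. As $j'$ is large, $S$ contains a copy of this finite branch, with the same $j$-type, disjoint from $D_S(e,r)$. Choose a safe arrow pointing towards $e$ whose branch contains both the copy and $D_S(e,r)$. Splicing the infinite branch in place of the copy produces a witness for this safe arrow, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-taper} when $M$ is minimal]
We insert defects into $T$ on successive spheres, slowly lowering the radius up to which the tree resembles $M$.

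Fix a witness for each unsafe $j$-type. By Lemma \ref{lem-safe} and compactness, there is an increasing sequence of integers $R_j\geq j$ with two properties. In trees of $M$, the branches of arrows of safe $j$-type have depth less than $R_j$. Splicing the fixed witness at an arrow $(u,v)$ of unsafe $j$-type makes the ball of radius $R_j$ about $u$ a defect.

Fix $k$. For $0\leq i<k^2$ put
$$j_i=k-\lfloor i/k\rfloor,\qquad r_0=k,\qquad r_{i+1}=r_i+R_{j_i}.$$
Let $T_0=T$. Given $T_i\in M^{(j_i)}$, obtain $T_{i+1}\in M^{(j_i)}$ by splicing in the witness at every arrow $(u,v)$ of unsafe $j_i$-type with $|u|=r_i$ and $|v|=r_i+1$. This does not change the ball of radius $r_i+j_i$ about $e$.

The \emph{body} of $E_k$ is the ball of radius $r_{k^2}$ about $e$ in the infinite tree $T_{k^2}$. To complete $E_k$, attach a tail through a $b^{\pm1}$-edge at one vertex of length $r_{k^2}$. For $i<k^2$, the trees $E_k$ and $T_i$ agree on the ball of radius $r_i+j_i$. In particular (1) holds. Property (2) holds because every orbit closure in $[E_k]$ contains $\Lambda$.

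Give a vertex $x$ of the body the \emph{scale} $j_i$ if $r_i\leq|x|<r_{i+1}$, the scale $k$ if $|x|<r_0$, and the scale $1$ if $|x|=r_{k^2}$. Vertices at distance at most $k$ have scales differing by at most one. If $x$ has scale $j$, we claim the following.
\begin{enumerate}[(a)]
\item If $j\geq2$, then $D_{E_k}(x,j)$ occurs in $M$.
\item If $j<k$, then $D_{E_k}(x,3R_{j+1})$ is a defect.
\end{enumerate}

If $|x|<r_0$, the ball in (a) is a ball of $T$. If $r_i\leq|x|<r_{i+1}$, then $i+1<k^2$ and $|x|+j\leq r_{i+1}+j_{i+1}$, so it is a ball of $T_{i+1}\in M^{(j)}$. This proves (a).

For (b), choose $i$ with $j_{i+1}=j$ and $r_{i+1}\leq|x|\leq r_{i+2}$. Let $(u,v)$ be the arrow on the path from $e$ to $x$ with $|u|=r_i$. Its $j_i$-type is the same in $T_i$ and in $E_k$. If this type is unsafe, a witness was spliced in, so $D_{E_k}(u,R_{j_i})$ is a defect. If it is safe, that ball displays a safe arrow whose branch has depth at least $R_{j_i}$, so again it is a defect. Since $j_i\leq j+1$ and $d(u,x)\leq2R_{j+1}$, (b) follows.

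We now prove (3). If the distance from $x_k$ to the body tends to infinity, then $S=\Lambda$. Otherwise we may assume that $x_k$ lies in the body. If its scale tends to infinity, then $S\in M$ by (a). If not, we may assume that its scale is a constant $j$. By (b), every vertex of $S$ either is the centre of a defect of radius $3R_{j+2}+1$, or has the same unit ball as $\Lambda$. All trees of $[S]$ share this property. A tree of $M$ with this property would equal $\Lambda$, so $[S]\cap M=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-intervals}}
The next lemma is a form of a theorem of de Brecht \cite[Theorem 53]{dB}, see also \cite[Proposition 5.1]{dBGJL}. We include the short proof.

\begin{lemma}\label{lem-domain}
Every quasi-Polish space $Y$ is homeomorphic to the intersection of a decreasing sequence of open sets $U_k$ in an admissible space $W$.
\end{lemma}

\begin{proof}
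Let $Y$ be given by \eqref{eq-qp}. Consider the pairs $(s,k)$ with $s\subset\mN$ finite and $k\in\mN$. Put $(s,k)<(s',k')$ if $s\subseteq s'$, $k<k'$, and $s\in A_i$ implies $s'\in B_i$ for all $i\leq k$. This is a strict partial order. Adjoin a least element $\bot$.

Let $W$ be the set of ideals, that is, of non-empty directed downward closed subsets, with the basic open sets $\{J\mid z\in J\}$. Each basic set has a least element, and so is compact. The union of the ideals in an irreducible closed set is an ideal whose closure is that set, so $W$ is sober. The only open set containing $\{\bot\}$ is $W$, which gives compactness and (C).

Let $U_k$ consist of the ideals containing a pair with second entry at least $k$. For $y\in Y$, the set $J_y=\{\bot\}\cup\{(s,k)\mid s\subseteq y\}$ is an ideal, and $y\mapsto J_y$ embeds $Y$ in $\bigcap_kU_k$.

Conversely, let $J\in\bigcap_kU_k$, and let $y$ be the union of the first entries in $J$. Given a finite $s\subseteq y$ and any $k$, there are $(s',k')<(s'',k'')$ in $J$ with $s\subseteq s'$ and $k\leq k'$. Then $(s,k)<(s'',k'')$. This shows both that $y\in Y$ and that $J=J_y$.
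\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intervals}]
The conditions are necessary by Lemma \ref{lem-nec}. Suppose that they hold. Write $Y=\bigcap_{k\geq1}U_k\subseteq W$ as in Lemma \ref{lem-domain}, and choose a presentation $q\colon L\to W$. It suffices to find a kit over $q$ such that
\begin{enumerate}[(i)]
\item no element of $\cS(Z)$ strictly contains $M$, where $Z=Z(W)$;
\item $M\subseteq Z(\dn w)$ if and only if $w\in Y$.
\end{enumerate}
Indeed, (i) implies $Z\neq X_n$, so Proposition \ref{prop-graft} applies, with any prescribed open set $O$. The elements of $\cS(N)$ which strictly contain $M$ are then exactly the $N_w$ with $w\in Y$. If $y$ is the greatest element of $Y$, it follows that $(M,N_y]$ is homeomorphic to $Y$.

\emph{Case 1. $Y$ is compact.} Since $q$ is open, we can successively choose clopen sets $L=L_1\supseteq L_2\supseteq\cdots$ with $Y\subseteq q(L_k)\subseteq U_k$ for $k\geq2$. Make $D_T(e,k)$ a piece whose ports are all its vertices of length $k$. Let $\cB_k$ be the finite set of pieces obtained by moving its root to a port, and let $P$ be the closure of $\bigcup_kL_k\times\cB_k$.

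This set is invariant under changes of port, and projects onto $L$. A pair added in the closure has its first coordinate in every $L_k$. So the part of $P$ in an open box $A\times\cO$ projects onto the open set
$$A\cap\bigcup\{L_k\mid\cB_k\cap\cO\neq\emptyset\}.$$
Thus $P$ is a kit.

Away from their ports the pieces agree with $T$, so $Z\subseteq M$, which gives (i). If $w\in Y$, then every $\cB_k$ occurs over $w$, so $T\in Z(\dn w)$. If $w\notin Y$, then $\dn w$ misses $U_k$ for all large $k$. Only finitely many pieces, all finite, then occur over $\dn w$, and $Z(\dn w)=\emptyset$. This gives (ii).

\emph{Case 2. $Y$ is not compact.} Then Proposition \ref{prop-taper} applies to $M$. Let $\{va^i\mid i\geq0\}$ be the tail of $E_k$. For $m\geq1$, define a piece $E_{k,m}$ by deleting the vertices $va^i$ with $i>m$, and taking $va^m$ as the root and only port. As $m\to\infty$ these pieces converge, uniformly in $k$, to the ray $E_\infty=\{a^{-i}\mid i\geq0\}$ with port $e$.

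Let $(k_m,L_m)$, $m\geq1$, list infinitely often each pair $(k,A)$ in which $A\subseteq q^{-1}(U_k)$ is clopen in $L$. Then
$$P=(L\times\{E_\infty\})\cup\bigcup_{m\geq1}L_m\times\{E_{k_m,m}\}$$
is closed, and its projection to $L$ is open and surjective. So $P$ is a kit.

If $w\in U_k$, then $E_{k,m}$ occurs over $w$ for infinitely many $m$. If $w\notin U_k$, then no term with $k_m=k$ occurs over $\dn w$. Consequently
$$Z=\overline{\bigcup_k[E_k]},\qquad Z(\dn w)=\{\Lambda\}\cup\overline{\bigcup\{[E_k]\mid w\in U_k\}}.$$
Parts (2) and (3) of Proposition \ref{prop-taper} give (i). If $w\in Y$, then $T\in Z(\dn w)$ by part (1). If $w\notin Y$, the union is finite, and $T\notin Z(\dn w)$ by part (2). This gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm-chains}}

\begin{proof}
Let $\cC$ be a maximal chain among the elements containing $M$. It contains $M$ and $X_n$. The closure of the union of a non-empty subset of $\cC$ has a dense orbit by Baire's theorem, since any two of its non-empty open subsets meet a common orbit. (This observation goes back to Blanc \cite{Blanc}.) That closure is comparable with every element of $\cC$, so it belongs to $\cC$. Hence $\cC$ is a complete linear order, and is compact in its order topology.

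List all patterns as $\beta_1,\beta_2,\ldots$. Sending $N$ to the sum of $2^{-i}$ over the patterns $\beta_i$ occurring in $N$ is a strictly increasing map $\cC\to\mR$. By Debreu's gap lemma \cite{Deb}, a linear order with a strictly increasing real function also has one which is continuous in the order topology. So $\cC$ is isomorphic to a compact set $K\subset\mR$.

Theorem \ref{thm-lukina} gives (1). If $M$ is minimal and of finite type, then $(M,X_n]$ is compact by Lemma \ref{lem-nec}. Its nested closed subsets $(M,N]$, $N\in\cC\setminus\{M\}$, therefore have a common element. By maximality this is the least element of $\cC\setminus\{M\}$, which gives (2).

Conversely, let $K$ satisfy (1) and (2). Choose $\min K=x_0<x_1<\cdots$ in $K$ converging to $\max K$. Give $Y_i=K\cap(x_i,x_{i+1}]$ the topology with open sets $Y_i\cap(t,\infty)$, $t\in\mR$. It induces the usual order. This space is second countable, and it is sober because every non-empty closed set has a greatest element. It is locally compact, because each non-empty set $Y_i\cap[t,\infty)$ with $t>x_i$ has a least element. So $Y_i$ is quasi-Polish. If $\min K$ is isolated, then $Y_0$ has a least element and is compact.

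Let $O_0,O_1,\ldots$ be a base of non-empty open sets of $X_n$, and put $M_0=M$. Theorem \ref{thm-intervals} successively gives $M_{i+1}\neq X_n$, meeting $O_i$, with $(M_i,M_{i+1}]$ homeomorphic to $Y_i$. Its condition (2) is vacuous for $i\geq1$, as $M_i$ is then not minimal. The chain
$$\{M\}\cup\bigcup_{i\geq0}(M_i,M_{i+1}]\cup\{X_n\}$$
is isomorphic to $K$. Suppose that $N\supsetneq M$ is comparable with every $M_i$. Then either $N$ lies in one of these intervals, or $N$ contains the dense set $\bigcup_iM_i$ and equals $X_n$. So the chain is maximal.

Finally, the intersection of a chain contains a minimal set, so the maximal chains of $\cS_n$ are exactly the maximal chains above minimal sets. Only countably many sets are of finite type, whereas the lines spelling Sturmian sequences in $a,b$ give uncountably many minimal sets. So some minimal set is not of finite type, and the last assertion follows.
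\end{proof}

\section{Full hierarchies and levels}\label{sec-levels}

\begin{proof}[Proof of Theorem \ref{thm-full}]
Part (1) follows from Lemma \ref{lem-adm} and from part (2) with $M=\emptyset$.

For (2), choose a presentation $q\colon L\to W$. For each $T\in M$ and each arrow $(e,v)$ of $T$, form the piece consisting of $e$ and the branch of this arrow, with $e$ as its only port. Let $\cB$ consist of these pieces and of the edge $\{e,a\}$ with port $e$. This set is compact and non-empty, so $P=L\times\cB$ is a kit.

Every limit without ports lies in $M$. Conversely, each $T\in M$ is such a limit: use the branches of arrows of $T$ which point towards $e$ from farther and farther away. So $Z(F)=M$ for every non-empty closed $F\subseteq W$, and Proposition \ref{prop-graft} gives the required set $N$. The last assertion holds because $N$ has a dense orbit exactly when $\cS(N)$ has a greatest element.
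\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-levels}]
Let $W=\{0,1,2,\ldots,\infty\}$, with non-empty open sets $\{w\mid w\geq k\}$ for finite $k$. This space is admissible, so it is homeomorphic to $\cS(N)$ for some $N\in\cS_n$. Its non-empty proper closed sets are the sets $\dn k$ with $k$ finite. Hence the non-empty proper closed invariant subsets of $N$ form a chain $N_0\subsetneq N_1\subsetneq\cdots$ in $\cS_n$. The set $N_0$ is minimal, and for $k\geq1$ the union of the non-dense orbits of $N_k$ is $N_{k-1}$. By induction $N_k$ is at level $k$, and so $N$ is at infinite level.
\end{proof}

\end{document}
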